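\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\crit}{\mathrm{crit}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Positive Hermitian forms, Laplacian growth, and the regularization of the normal matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The normal matrix model with a polynomial potential of degree at least three is given by divergent integrals. Elbau and Felder regularized it with a cut-off. Bleher and Kuijlaars proposed to use instead a Hermitian form that satisfies the integration by parts identity of the model exactly, and asked whether a suitable form exists for every potential. We prove that it does, and that positivity singles it out. For every polynomial potential and every stable droplet, a form given by contour integrals agrees with the cut-off scalar product up to exponentially small errors. Conversely, forms that satisfy the identity and are positive definite up to degree $NT$ agree in lower degrees, along subsequences, with a cut-off scalar product around a stable droplet. Hence positivity lasts exactly as long as a stable droplet exists. For monomial potentials of every degree we find the form explicitly, and we locate the end of positivity on the scale $N^{1/5}$ in terms of the Painlev\'e~I equation.
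\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The normal matrix model and its cut-off}

Throughout the paper $d\geq2$ and
\[
V(z)=\sum_{k=1}^{d+1}\frac{t_k}{k}z^k,\qquad Q(z)=|z|^2-2\Real V(z).
\]
The coefficients are complex, and after a rotation we may take $t_{d+1}>0$. The normal matrix model gives a normal matrix with eigenvalues $z_i$ the weight $\exp(-N\sum_iQ(z_i))$, where $N$ is large. Its eigenvalue statistics are encoded in the orthogonal polynomials for $e^{-NQ}\ud A$, with $\ud A$ the area measure. It was predicted in \cite{KKMWZ,WZ} that $Nt$ eigenvalues fill a droplet of area $\pi t$ with exterior harmonic moments $t_k$, so that the droplet evolves in $t$ by Laplacian growth.

Since $Q$ is not bounded below, the model first has to be defined. Elbau and Felder \cite{Elbau,EF} confined the eigenvalues to a compact set $D$, which leads to
\begin{equation}\label{cutoff}
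(f,g)_D=\int_D f\,\overline g\,e^{-NQ}\ud A ,
\end{equation}
and they confirmed the prediction for small $t$. The potential theory of such local droplets was developed in \cite{HM}, and asymptotic expansions of planar orthogonal polynomials were obtained in \cite{HW}. The set $D$ has to be fitted to a droplet that is known in advance, and its boundary spoils the algebraic identities of the model.

\subsection{Regularization by Hermitian forms}

Bleher and Kuijlaars \cite{BK} kept the identities and gave up the measure. Put
\[
af=V'f+N^{-1}f'.
\]
We call a Hermitian form on $\C[z]$, linear in its first argument, \emph{admissible} if it satisfies their structure relation
\begin{equation}\label{structure}
\langle zf,g\rangle=\langle f,ag\rangle\qquad\text{for all polynomials } f,g .
\end{equation}
The product \eqref{cutoff} satisfies this up to a boundary term.

Let $L_j$ be the ray $\arg z=(2j+1)\pi/(d+1)$, oriented outwards, with $j$ taken modulo $d+1$. Let $\Gamma_j=L_j-L_{j-1}$. For a Hermitian matrix $C=(C_{j,k})_{j,k=0}^d$ the form
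\begin{equation}\label{formC}
\langle f,g\rangle_C=\sum_{j,k=0}^dC_{j,k}\int_{\Gamma_j\times\Gamma_k}\Theta_{f,g},\qquad
\Theta_{f,g}=f(z)\overline{g(\zeta)}\,e^{-N(z\bar\zeta-V(z)-\overline{V(\zeta)})}\ud z\wedge\mathrm d\bar\zeta ,
\end{equation}
is admissible. By \cite[Theorem 2.1 and its proof]{BK}, every admissible form is of this type, and $(\langle z^j,z^k\rangle)_{j,k=0}^{d-1}$ can be any Hermitian matrix and determines the form.

This leaves $d^2$ real parameters. Bleher and Kuijlaars asked whether, for an arbitrary $V$, they can be chosen so as to reproduce the normal matrix model. They found a choice for the cubic monomial through a Riemann--Hilbert analysis, and remarked that they had no a priori reason to prefer it. The contour approach was extended to the supercritical cubic model in \cite{KT}, and to a cubic plus a linear term in \cite{BS}. Kuijlaars and L\'opez-Garc\'ia \cite{KL} treated monomials of higher degree. Already for $d=3$ they found no Hermitian circulant matrix $C$ that was compatible with their analysis, and they worked with a non-Hermitian form instead.

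\subsection{Aim of the paper}

We answer the question of \cite{BK} for all polynomials $V$, and we supply the missing selection principle. It is positivity. Every stable droplet produces an admissible form that is positive up to the corresponding degree and is exponentially close to the cut-off product. Conversely, positivity and \eqref{structure} force the existence of a stable droplet and of an integral representation around it. The converse assumes nothing about a measure, about the matrix $C$, or about the size of the moments. Thus the two regularizations are equivalent, and the droplet can be derived from algebra and positivity alone.

The conjecture in \cite{BK} also has a part on zeros, namely that they accumulate on a tree inside the droplet. We prove this for monomial potentials only.

We do not use Riemann--Hilbert problems. The construction of forms rests on the bound for Morse indices that goes back to Andreotti and Frankel \cite{AF}. The converse adapts von Neumann's proof of the uniqueness of the canonical commutation relations \cite{vN} to a finite dimensional truncation, and its last step is an area inequality in the spirit of Berger and Shaw \cite{BeSh}. Combining loop equations with positivity is the idea of the matrix bootstrap for Hermitian matrices \cite{KZ,Lin}. The string equation \eqref{string} below is known, see \cite{TBAZW} for the cubic case. Its version with imaginary coupling, where the integrals converge, is studied in \cite{FH}.

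\section{Statement of results}

\subsection{Stable droplets}

For a compact set $S$ we write
\[
u_S(z)=\frac1\pi\int_S\log|z-s|^2\ud A(s),\qquad U_S=Q-u_S .
\]

\begin{definition}
Let $S\neq\emptyset$ be compact and equal to the support of $1_S\ud A$. We call $S$ a \emph{stable droplet} if there are a smoothly bounded compact set $D\supset S$ and a locally constant function $\ell$ on $D$ such that
\[
U_S=\ell\ \text{ on } S,\qquad U_S\geq\ell\ \text{ on } D,\qquad U_S>\ell\ \text{ on }\partial D .
\]
We call $D$ a \emph{cut-off} for $S$. Its components are $D_1,\dots,D_p$, and $\ell_j$ is the value of $\ell$ on $D_j$.
\end{definition}

These are the Euler--Lagrange conditions for the external field $Q-\ell$ on $D$, together with the requirement that the cut-off is not felt. The droplet may be disconnected, and its boundary need not be smooth. Suppose that $S$ is bounded by an analytic Jordan curve around $0$ with exterior harmonic moments $t_1,\dots,t_{d+1},0,0,\dots$. Then $U_S$ is constant on $S$ and grows like $2\operatorname{dist}(z,S)^2$ just outside, so $S$ is stable. This covers the droplets of \cite{EF} and all later droplets of Laplacian growth before the first singularity.

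Weights $\kappa_j=\kappa_j(N)>0$ are \emph{adapted} if $\kappa_j/\kappa_1=e^{N(\ell_j-\ell_1)+o(N)}$. We put
\[
(f,g)_{D,\kappa}=\sum_{j=1}^p\kappa_j\,(f,g)_{D_j}.
\]
If $\ell$ is constant, we may take $\kappa_j=1$ and recover \eqref{cutoff}.

Let $\PP_x$ be the space of polynomials of degree at most $x$. We say that forms $\langle\cdot,\cdot\rangle$ \emph{agree on} $\PP_{Nt}$ with scalar products $(\cdot,\cdot)$, both depending on $N$, if for some $c>0$ and all large $N$,
\begin{equation}\label{agree}
|\langle f,g\rangle-(f,g)|\leq e^{-cN}(f,f)^{1/2}(g,g)^{1/2},\qquad f,g\in\PP_{Nt}.
\end{equation}
Then $\langle\cdot,\cdot\rangle$ is positive definite on $\PP_{Nt}$. Its Gram determinants, its orthonormal polynomials (in norm) and its reproducing kernel (relative to the diagonal values) are those of $(\cdot,\cdot)$ up to exponentially small errors. So the two forms give the same partition function and correlation functions, to all orders in $1/N$.

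\subsection{Equivalence of the two regularizations}

\begin{theorem}\label{thm:exist}
Let $S$ be a stable droplet of area $\pi t$ with cut-off $D$. There are antisymmetric integer matrices $E^{(1)},\dots,E^{(p)}$, independent of $N$, with the following property. For any adapted weights, the admissible form \eqref{formC} with
\[
C=\frac{\ir}{4}\sum_{j=1}^p\kappa_jE^{(j)}
\]
agrees with $(\cdot,\cdot)_{D,\kappa}$ on $\PP_{Nt}$.
\end{theorem}

Our main result is the converse.

\begin{theorem}\label{thm:rigid}
Let $0<t<T$. For each $N$ in a sequence tending to infinity, let $\langle\cdot,\cdot\rangle$ be an admissible form that is positive definite on $\PP_{NT}$. Then there are a stable droplet $S$ of area $\pi t$, a cut-off $D$ and adapted weights $\kappa$ such that, along a subsequence, $\langle\cdot,\cdot\rangle$ agrees with $(\cdot,\cdot)_{D,\kappa}$ on $\PP_{Nt}$. Moreover, if $q_k$ are the orthonormal polynomials of $\langle\cdot,\cdot\rangle$, then along this subsequence
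\begin{equation}\label{density}
\frac{\kappa_j}{N}\,e^{-NQ}\sum_{k\leq Nt}|q_k|^2\longrightarrow\frac1\pi1_S\qquad\text{in }L^1(D_j),\quad j=1,\dots,p.
\end{equation}
\end{theorem}

Let $n_*(N)$ be the supremum of all integers $n$ for which some admissible form is positive definite on $\PP_n$. Let $\pi t_*(V)$ be the supremum of the areas of stable droplets, with $t_*(V)=0$ if there are none. The two theorems immediately give an algebraic description of the breakdown of the model.

\begin{corollary}\label{cor:time}
For every $V$ we have $\lim_{N\to\infty}n_*(N)/N=t_*(V)$.
\end{corollary}

\subsection{Monomial potentials}

Put
\[
\varrho=(d\,t_{d+1})^{-2/(d-1)},\qquad t_{\crit}=\frac{d-1}{d}\,\varrho,\qquad \omega=e^{2\pi\ir/(d+1)}.
\]
Let $V(z)=t_{d+1}z^{d+1}/(d+1)$ and $0<t<t_{\crit}$. Let $r$ be the smallest positive root of $t=r^2-d\,t_{d+1}^2r^{2d}$, and let $\Omega(t)$ be the closed region bounded by the image of $|w|=1$ under
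\[
\psi(w)=r(w+\nu w^{-d}),\qquad \nu=t_{d+1}r^{d-1}<1/d .
\]
We use the following facts from \cite[Theorem 2.6 and Section 3]{KL}. The map $\psi$ is univalent in a neighborhood of $|w|\geq1$. The region $\Omega(t)$ has area $\pi t$ and the harmonic moments prescribed by $V$, so it is a stable droplet. Outside $\Omega(t)$ we have
\begin{equation}\label{schwarz}
\partial U_{\Omega(t)}(z)=\bar z-\xi(z),\qquad \xi(\psi(w))=\psi(1/w).
\end{equation}
Finally, the first component $\mu_1^*$ of the solution of the vector equilibrium problem in \cite{KL} is a rotation invariant probability measure on a bounded part of the star $z^{d+1}\geq0$. It has the same moments $\int z^k$, $k\geq0$, as the normalized area measure of $\Omega(t)$.

\begin{theorem}\label{thm:mono}
Let $V$ be this monomial, let $0<t<t_{\crit}$, and let $D$ be a connected cut-off for $\Omega(t)$.
\begin{enumerate}
\item[\rm(a)] The set $\Omega(t)$ is the only stable droplet of area $\pi t$.
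\item[\rm(b)] The form \eqref{formC} with the Hermitian circulant matrix
\begin{equation}\label{explicitC}
C_{j,k}=\frac{\ir}{4}\Big(\sgn(k-j)-\frac{2(k-j)}{d+1}\Big),\qquad j,k=0,\dots,d,
\end{equation}
agrees with $(\cdot,\cdot)_D$ on $\PP_{Nt}$.
\item[\rm(c)] Admissible forms that are positive definite on $\PP_{NT}$, with $T>t$, agree on $\PP_{Nt}$ with positive multiples of $(\cdot,\cdot)_D$.
\item[\rm(d)] For large $N$, the orthogonal polynomial of degree $\lfloor Nt\rfloor$ for \eqref{explicitC} has all its zeros on the star $z^{d+1}\geq0$. The normalized zero counting measures converge weakly to $\mu_1^*$.
\end{enumerate}
\end{theorem}

For $d=2$ the matrix \eqref{explicitC} is a positive multiple of the one in \cite{BK}, and part (c) explains that choice. For $d\geq3$ it provides the Hermitian circulant form that was missing in \cite{KL}, where the limit in (d) was obtained for a non-Hermitian form.

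\subsection{The critical window}

Let $x_*$ be the supremum of all $X$ such that the Painlev\'e~I equation
\[
y''=6y^2+x
\]
has a real solution without poles on $(-\infty,X)$. We shall see that $0\leq x_*<\infty$; see \cite{JK} for the intervals of existence of real solutions. Put
\[
n_c=Nt_{\crit},\qquad \beta=\Big(\frac{d(d+1)^2}{12}\,n_c\Big)^{1/5}.
\]

\begin{theorem}\label{thm:PI}
For every $V$ of degree $d+1$ we have
\[
n_*(N)\leq n_c+(x_*+o(1))\,\beta\qquad\text{as }N\to\infty .
\]
Equality holds if $V$ is a monomial.
\end{theorem}

With Corollary \ref{cor:time} this gives $t_*(V)\leq t_{\crit}$, with equality for monomials. So no stable droplet, connected or not, is larger than the hypocycloid of the monomial with the same leading term.

\subsection{Outline of the paper}

Theorems \ref{thm:exist} and \ref{thm:rigid} are proved in Sections \ref{sec:exist} and \ref{sec:rigid}, which are independent of each other. Section \ref{sec:mono} deals with monomials and Section \ref{sec:PI} with the critical window. Constants never depend on $N$.

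\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

We write $u=u_S$, $U=U_S$, and $\|\cdot\|$ for the norm of $(\cdot,\cdot)_{D,\kappa}$. After multiplying the weights by a common factor, we have $\kappa_j=e^{N\ell_j+o(N)}$.

\subsection{A phase function on $\C^2$}

\begin{lemma}\label{lem:BW}
Uniformly for $f\in\PP_{Nt}$ and $z\in\C$, we have $|f(z)|^2\leq e^{Nu(z)+o(N)}\|f\|^2$.
\end{lemma}
\begin{proof}
For $z\in S\cap D_j$, the mean value inequality on the disk of radius $1/N$ gives $|f(z)|^2e^{-NQ(z)}\leq O(N^2)\,(f,f)_{D_j}$. Since $Q-\ell_j=u$ at $z$, the claim holds on $S$. Off $S$, the function $\log|f|^2-Nu$ is subharmonic and bounded above, so the maximum principle applies.
\end{proof}

The $2$-form $\Theta_{f,g}$ is holomorphic in $(z,\bar\zeta)$, hence closed. By Lemma \ref{lem:BW}, for $f,g\in\PP_{Nt}$ its coefficient has modulus at most
\begin{equation}\label{phase}
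e^{-NF(z,\zeta)+o(N)}\|f\|\,\|g\|,\qquad F(z,\zeta)=\tfrac12\big(U(z)+U(\zeta)-|z-\zeta|^2\big).
\end{equation}
Let $\widehat D_j=\{(z,z):z\in D_j\}$. Since $\mathrm dz\wedge\mathrm d\bar z=-2\ir\ud A$, we have
\begin{equation}\label{diag}
(f,g)_{D_j}=\frac{\ir}{2}\int_{\widehat D_j}\Theta_{f,g}.
\end{equation}
The boundary of $\widehat D_j$ lies in the open set $X_{\ell_j}$, where $X_c=\{F>c\}$. We want to move it to infinity without leaving this set.

Write $x=(z,\zeta)$ and $F_0(x)=-\frac{t_{d+1}}{d+1}\Real(z^{d+1}+\zeta^{d+1})$. Since $d\geq2$,
\begin{equation}\label{growth}
F=F_0+O(|x|^d),\qquad \nabla F=\nabla F_0+O(|x|^{d-1})\qquad\text{as }x\to\infty .
\end{equation}
Let $\Sigma=\bigcup_jL_j$. On $\Sigma\times\Sigma$ the function $F$ grows like $|x|^{d+1}$. Given $c$, we fix $R$ so large that $F\geq c+1+|x|$ at all points of $\Sigma\times\Sigma$ with $\max(|z|,|\zeta|)\geq R$, and we put
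\[
\Lambda_R=\{(z,\zeta)\in\Sigma\times\Sigma:\ \max(|z|,|\zeta|)=R\}.
\]
This is a complete bipartite graph with one edge in each $L_j\times L_k$. Its cycles correspond to integer matrices with zero row and column sums. They are therefore generated by the cycles $\partial(\Gamma_j^R\times\Gamma_k^R)$, where the superscript denotes the part in $|z|\leq R$.

\subsection{Moving cycles to infinity}

\begin{proposition}\label{prop:morse}
For every real $c$, every $1$-cycle in $X_c$ is homologous in $X_c$ to a cycle on $\Lambda_R$.
\end{proposition}

\begin{proof}
It suffices to treat a smooth loop $\gamma$. Choose $\epsilon>0$ with $F\geq c+5\epsilon$ on $\gamma$.

\emph{Step 1: smoothing $U$.} Off $S$, the function $U$ is smooth and $\Delta U=4$. By Sard's theorem there are $\eta,\eta'>0$ such that $[\eta,\eta+2\eta']$ consists of regular values of $U-\ell$ on $D$, all smaller than $\epsilon/3$ and than $\min_{\partial D}(U-\ell)$. Put
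\[
B=\{z\in D:U-\ell\leq\eta\},\qquad B'=\{z\in D:U-\ell\leq\eta+2\eta'\}.
\]
If $H$ were a bounded component of $\C\setminus B$, then $4\area(H)=\oint_{\partial H}\partial_nU\ud s<0$, because the outer normal points into $B$. So $B$ is a finite union of disjoint smooth closed disks. Hence there is a smooth function $b$ on $B'$ that equals $U-\ell-\eta$ on $B'\setminus B$, is negative in the interior of $B$, and has exactly one critical point in each disk, a nondegenerate minimum.

Let $A=4/\inf_{B'\setminus B}|\nabla U|^2$, and let $\tau>0$ be small. Choose a smooth convex function $\phi$ with $\phi'(s)=\tau$ for $s\leq0$, with $\phi(s)=s$ for $s\geq\eta'$, and with
\[
\phi''\geq A(1-\phi')\qquad\text{wherever }\phi'>2\tau .
\]
For instance, take $1-\phi'=(1-\tau)e^{-\lambda}$ on $(-\infty,\eta')$. Here $\lambda$ is smooth and nondecreasing, vanishes for $s\leq0$, satisfies $\lambda'\geq A$ where $\lambda\geq\tau$, and equals $1/(\eta'-s)$ near $\eta'$.

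Define $\widetilde U=\ell+\eta+\phi(b)$ on $B'$ and $\widetilde U=U$ elsewhere. This function is smooth, and $|\widetilde U-U|<\epsilon$ if $\tau$ is small. On $B'\setminus B$ we have $\Delta\widetilde U=4\phi'+\phi''|\nabla U|^2$. Therefore
\begin{equation}\label{lap}
\Delta\widetilde U\geq4\qquad\text{outside the compact set } B_\tau=\{z\in B':\phi'(b(z))\leq2\tau\}\subset\{b\leq\eta'\}.
\end{equation}

\emph{Step 2: critical points.} Define $\widetilde F$ as in \eqref{phase}, with $\widetilde U$ in place of $U$. Its critical points satisfy
\begin{equation}\label{critF}
\nabla\widetilde U(z)=2(z-\zeta)=-\nabla\widetilde U(\zeta).
\end{equation}
Suppose that $z\in B_\tau$. Then $|z-\zeta|\leq\tau|\nabla b(z)|$. For small $\tau$ it follows that $[z,\zeta]\subset B'$ and $|\nabla b(\zeta)-\nabla b(z)|\leq\frac12|\nabla b(z)|$. But by \eqref{critF}, $\nabla b(\zeta)$ is a negative multiple of $\nabla b(z)$. Hence $\nabla b(z)=0$ and $\zeta=z$. At such a point the Hessian of $\widetilde F$ is positive definite on the diagonal, and for small $\tau$ it is negative definite on the antidiagonal. The case $\zeta\in B_\tau$ is the same.

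Near any other critical point, \eqref{lap} shows that
\[
\widetilde F=\Real(z\bar\zeta)+\tfrac12\big(\widetilde U(z)-|z|^2\big)+\tfrac12\big(\widetilde U(\zeta)-|\zeta|^2\big)
\]
is plurisubharmonic in $(z,\bar\zeta)$. A real subspace of dimension three contains a complex line, and on that line the Hessian has nonnegative trace. So in a neighborhood of the critical set, the Hessian of $\widetilde F$ has at most two negative eigenvalues.

By \eqref{growth} the critical set is compact. Add to $\widetilde F$ a small generic linear function, cut off outside a large ball. We obtain a Morse function $G$ with $|G-F|<2\epsilon$ and with finitely many critical points, all of index at most two. Moreover $|\nabla G|\geq c_0|x|^d$ for $|x|\geq R_0$, with some $c_0,R_0>0$.

\emph{Step 3: the flow.} Consider the complete flow $\dot x=\nabla G/(1+|\nabla G|^2)^{1/2}$. The points whose forward orbit converges to a critical point form finitely many immersed manifolds of dimension at most two. Since $1+2<4$, a small generic translate of $\gamma$ misses them. We flow this translate. Along the way $G>c+2\epsilon$, so the loop stays in $X_c$.

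For $|x|\geq R_0$ we have $\dot G\geq c_0|x|^d|\dot x|$. Hence $G-\frac{c_0}{d+1}\max(|x|,R_0)^{d+1}$ is nondecreasing on orbits, and
\[
G\geq c_1|x|^{d+1}-c_2\qquad\text{on all orbits that start on the loop},
\]
with $c_1>0$. An orbit on which $G$ stays bounded is thus bounded and converges to a critical point, which we excluded. So $G\to\infty$ on each of these orbits, and uniformly so by monotonicity and compactness. By \eqref{growth}, $\gamma$ is homotopic in $X_c$ to a loop on which $|x|$ is as large as we like and $F_0\geq\frac12c_1|x|^{d+1}$.

\emph{Step 4: retraction.} For $z\neq0$ put $\alpha=-z^{d+1}$ and
\[
z_s=z\big(1-s+s(\Real\alpha)_+/\alpha\big)^{1/(d+1)},\qquad0\leq s\leq1,
\]
and put $z_s=0$ for $z=0$. The bracket lies in the closed right half of the unit disk, so with the principal root this is continuous in $(z,s)$. We have $|z_s|\leq|z|$, $-\Real z_s^{d+1}\geq-\Real z^{d+1}$ and $z_1\in\Sigma$. Apply this homotopy to both coordinates of the loop from Step 3. By \eqref{growth} the loop stays in $X_c$, and it ends far out in $\Sigma\times\Sigma$. A radial homotopy brings it to $\Lambda_R$.
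\end{proof}

\subsection{Conclusion of the proof}

Fix $j$. By Proposition \ref{prop:morse} there are integers $m_{i,k}$ and a smooth $2$-chain $\mathcal B$ in $X_{\ell_j}$, all independent of $N$, with
\begin{equation}\label{homology}
\partial\widehat D_j=\sum_{i,k}m_{i,k}\,\partial(\Gamma_i^R\times\Gamma_k^R)+\partial\mathcal B .
\end{equation}
The closed form $\Theta_{f,g}$ has integral zero over every $2$-cycle in $\C^2$. By \eqref{phase}, its integrals over $\mathcal B$ and over the unbounded parts of $\Gamma_i\times\Gamma_k$ are $O(e^{-cN})\kappa_j^{-1}\|f\|\,\|g\|$ for some $c>0$. So \eqref{diag} gives
\[
\kappa_j(f,g)_{D_j}=\frac{\ir}{2}\,\kappa_j\sum_{i,k}m_{i,k}\int_{\Gamma_i\times\Gamma_k}\Theta_{f,g}+O(e^{-cN})\|f\|\,\|g\| .
\]
The left-hand side is Hermitian, and the complex conjugate of $\int_{\Gamma_i\times\Gamma_k}\Theta_{g,f}$ is $\int_{\Gamma_k\times\Gamma_i}\Theta_{f,g}$. Taking Hermitian parts and summing over $j$ proves the theorem, with
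\begin{equation}\label{antisym}
E^{(j)}_{i,k}=m_{i,k}-m_{k,i}.
\end{equation}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

\subsection{Algebraic consequences of the structure relation}

Let $\langle\cdot,\cdot\rangle$ be admissible. Since $a(zf)-z\,af=f/N$, we have for all $w\in\C$
\begin{equation}\label{ccr}
\langle(z-w)f,(z-w)f\rangle=\langle(a-\bar w)f,(a-\bar w)f\rangle+N^{-1}\langle f,f\rangle .
\end{equation}
If the form is positive definite on $\PP_{m-1}$, then the monic orthogonal polynomials $P_0,\dots,P_m$ exist. We write $h_k=\langle P_k,P_k\rangle$, where $h_m$ may have any sign, and $aP_j=\sum_iA_{i,j}P_i$ for $j\leq m-d$. Note that $A_{j+d,j}=t_{d+1}$.

\begin{lemma}\label{lem:flux}
In this situation, for $1\leq k\leq m-d+1$,
\begin{equation}\label{flux}
\frac{h_k}{h_{k-1}}=\frac kN+\sum_{0\leq j<k\leq i\leq j+d}|A_{i,j}|^2\,\frac{h_i}{h_j}.
\end{equation}
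\end{lemma}
\begin{proof}
Take $f=P_j$ and $w=0$ in \eqref{ccr}, divide by $h_j$, and sum over $j<k$. The compressions of $z$ and $a$ to $\PP_{k-1}$ are adjoint to each other, so their Hilbert--Schmidt norms cancel. The components orthogonal to $\PP_{k-1}$ give \eqref{flux}.
\end{proof}

From now on the form is positive definite on $\PP_n$, $n=\lfloor NT\rfloor$, and $\|\cdot\|$ is its norm. The theorem is invariant under scaling of the form. By \eqref{ccr},
\begin{equation}\label{hypo}
\|af\|\leq\|zf\|,\qquad\|f\|\leq\sqrt N\,\|(z-w)f\|,\qquad f\in\PP_{n-d}.
\end{equation}

\subsection{An a priori bound}

\begin{lemma}\label{lem:bound}
For every $0<T_1<T$ there is $R$ such that $\|zf\|\leq R\|f\|$ for all $f\in\PP_{NT_1}$ and all large $N$.
\end{lemma}
\begin{proof}
Normalize $\|1\|=1$. By \eqref{flux},
\begin{equation}\label{hlower}
h_k\geq k!\,N^{-k}\geq e^{-N},\qquad k\leq n-d+1 .
\end{equation}
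For $f\in\PP_{n-d-1}$ we have $\|zf\|^2=\langle f,a(zf)\rangle\leq\|f\|\,\|z^2f\|$. So $k\mapsto\|z^kf\|$ is log-convex while the degrees stay in this range.

We first treat monomials. The ratios $b_k=\|z^{k+1}\|/\|z^k\|$ are nondecreasing for $k\leq n-d$. The polynomial $az^k$ has leading term $t_{d+1}z^{k+d}$ and norm at most $\|z^{k+1}\|$. As $d\geq2$, this gives a constant $R_0\geq1$ with
\[
\|z^{k+d}\|\leq R_0\max_{-1\leq j\leq d-1}\|z^{k+j}\|,\qquad1\leq k\leq n-2d .
\]
If $b_{k-1}\geq1$, the maximum is attained at $j=d-1$, and then $b_{k-1}\leq b_{k+d-1}\leq R_0$. Hence $\|z^k\|\leq R_0^k$ for $k\leq n-2d$.

Let $M_m$ be the larger of $1$ and the norm of multiplication by $z$ on $\PP_m$, and let $M_m=1$ for $m<0$. Put $l=\lfloor(T-T_1)N/3\rfloor$, and let $k\leq m\leq NT_1$. The zeros $\alpha_i$ of $P_k$ are the eigenvalues of the compression of $z$ to $\PP_{k-1}$. The singular values of this compression are at most $M_m$, and at most $l$ of them exceed $M_{m-l}$. Weyl's inequality gives $\prod_i\max(1,|\alpha_i|)\leq M_{m-l}^nM_m^l$. Therefore
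\[
\|z^{2l}P_k\|\leq R_0^{2l}\prod_i(R_0+|\alpha_i|)\leq(2R_0M_{m-l})^nM_m^l .
\]
Expand a unit vector $f\in\PP_m$ in the $P_k$. By log-convexity and \eqref{hlower},
\[
\|zf\|^{2l}\leq\|z^{2l}f\|\leq\sqrt{n+1}\,e^{N/2}(2R_0M_{m-l})^nM_m^l .
\]
Thus $M_m^l\leq\sqrt{n+1}\,e^{N/2}(2R_0M_{m-l})^n$. Since $n/l$ and $N/l$ are bounded, a bounded number of iterations proves the lemma.
\end{proof}

\subsection{Approximate Weyl relations}

Fix $T_1\in(t,T)$, and put $m=\lfloor Nt\rfloor$ and $n_1=\lfloor NT_1\rfloor$. Let $Z$ be the compression of $z$ to the Hilbert space $\PP_{n_1}$. Then $\|Z\|\leq R$, and $Z^*$ is the compression of $a$. Both operators raise degrees by at most $d$. The operator $E=N^{-1}-[Z^*,Z]$ is bounded uniformly in $N$ and vanishes on $\PP_{n_1-d-1}$. Define unitary operators
\[
W(\zeta)=e^{Y_\zeta},\qquad Y_\zeta=N(\bar\zeta Z-\zeta Z^*),\qquad\zeta\in\C .
\]
For operators we write $A\approx B$ if $\|(A-B)f\|\leq e^{-cN}\|f\|$ for all $f\in\PP_{m+d}$ and all large $N$. Here $c>0$ is independent of the parameters in the stated ranges. This relation survives multiplication on the left by operators of norm $N^{O(1)}$. For numbers, $\approx$ means that the difference is $O(e^{-cN})$.

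\begin{lemma}\label{lem:weyl}
There is $\delta>0$ such that for $|\zeta|,|\eta|\leq\delta$,
\begin{gather}
ZW(\zeta)W(\eta)\approx W(\zeta)(Z+\zeta)W(\eta),\qquad Z^*W(\zeta)W(\eta)\approx W(\zeta)(Z^*+\bar\zeta)W(\eta),\label{shift}\\
W(\zeta)W(\eta)\approx e^{\frac N2(\eta\bar\zeta-\bar\eta\zeta)}\,W(\zeta+\eta),\label{weyl}\\
\partial_{\bar\zeta}W(\zeta)\approx NW(\zeta)(Z+\zeta/2).\label{derW}
\end{gather}
\end{lemma}
\begin{proof}
Let $l=\lfloor(T_1-t)N/(3d)\rfloor$. The operator $W(\zeta)$ differs from its Taylor polynomial of degree $l-1$ in $Y_\zeta$ by at most $(2NR\delta)^l/l!$. This is at most $e^{-l}$ if $\delta$ is small. A product of two such Taylor polynomials maps $\PP_{m+d}$ into the kernel of $E$. Hence $EW(\zeta)W(\eta)\approx0$. Since $[Z,Y_\zeta]=\zeta-N\zeta E$, we have
\[
W(-\zeta)ZW(\zeta)=Z+\zeta-N\zeta\int_0^1W(-s\zeta)EW(s\zeta)\ud s .
\]
This identity and its adjoint give \eqref{shift}.

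By \eqref{shift}, the operator $H(s)=W(s\zeta)W(s\eta)$ satisfies
\[
H'(s)\approx\big(Y_{\zeta+\eta}+sN(\eta\bar\zeta-\bar\eta\zeta)\big)H(s),\qquad0\leq s\leq1 .
\]
The operator in brackets is skew-adjoint, so Duhamel's formula gives \eqref{weyl}. Finally, $\partial_{\bar\zeta}W(\zeta)=N\int_0^1W((1-s)\zeta)ZW(s\zeta)\ud s$, and \eqref{derW} follows from \eqref{shift}.
\end{proof}

Following von Neumann, we define
\[
\Pi_w=\frac N\pi\int_\C g_w(\zeta)W(\zeta)\ud A(\zeta),\qquad g_w(\zeta)=e^{N(-|\zeta|^2/2+\zeta\bar w-\bar\zeta w)}.
\]
If the commutation relation were exact, this would be the projection onto the kernel of $(Z-w)^*$.

\begin{lemma}\label{lem:proj}
The operators $\Pi_w$ are self-adjoint, $\|\Pi_w\|\leq2$, and
\begin{equation}\label{resolution}
\frac N\pi\int_\C\Pi_w\ud A(w)=I,\qquad\|\Pi_w\|\leq2e^{-2N(|w|-R)^2}\quad\text{for }|w|\geq R .
\end{equation}
For $|w|\leq R+1$ we have
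\begin{equation}\label{Piprops}
\Pi_w(Z-w)\approx0,\qquad\Pi_w^2\approx\Pi_w,\qquad N^{-1}\partial_w\Pi_w\approx\Pi_wZ^*-Z^*\Pi_w .
\end{equation}
\end{lemma}
\begin{proof}
The first two claims are clear. The identity in \eqref{resolution} is Fourier inversion for the Schwartz function $g_0W$.

The integrand is entire in $(\Real\zeta,\Imag\zeta)$, with Gaussian decay. So we may shift the contour, replacing $(\zeta,\bar\zeta)$ by $(\zeta-\lambda,\bar\zeta+\bar\lambda)$. This multiplies $|g_w|$ by $e^{N(|\lambda|^2/2-2\Real\lambda\bar w)}$, and the new operator exponential has norm at most $e^{2NR|\lambda|}$. The choice $\lambda=2(|w|-R)w/|w|$ gives the bound in \eqref{resolution}.

In the proof of \eqref{Piprops} the region $|\zeta|>\delta$ is negligible, because of the Gaussian factor. By \eqref{derW} we have $\partial_{\bar\zeta}(g_wW)\approx Ng_wW(Z-w)$, and integration gives the first relation. The second follows from \eqref{weyl} and
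\[
\frac N\pi\int_\C g_w(\zeta)g_w(\eta-\zeta)\,e^{\frac N2(\eta\bar\zeta-\bar\eta\zeta)}\ud A(\zeta)
=g_w(\eta)\,\frac N\pi\int_\C e^{N(\eta\bar\zeta-|\zeta|^2)}\ud A(\zeta)=g_w(\eta).
\]
For the third, use $N^{-1}\partial_wg_w=-\bar\zeta g_w$ and $\bar\zeta W\approx Z^*W-WZ^*$.
\end{proof}

\subsection{The integral representation}

Define
\[
K(w)=\sum_{k=0}^m|q_k(w)|^2,\qquad u_N=\frac1N\log K,\qquad\theta(w)=\sum_{k=0}^m\langle\Pi_wq_k,q_k\rangle ,
\]
and rescale the form so that $K(0)=1$. Recall that $|f(w)|^2\leq K(w)\|f\|^2$ for $f\in\PP_m$.

The functions $u_N$ are subharmonic, and they are uniformly Lipschitz on $\C$. Indeed, on $\PP_m$ the operator $N^{-1}\frac{\mathrm d}{\mathrm dz}=Z^*-V'(Z)$ is bounded uniformly in $N$. The polynomial $k_w=\sum_{k\leq m}\overline{q_k(w)}q_k$ has norm $K(w)^{1/2}$. So
\[
|\partial K(w)|=|k_w'(w)|\leq K(w)^{1/2}\|k_w'\|=O(N)K(w).
\]

\begin{lemma}\label{lem:theta}
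There is $c\in(0,\frac12)$ such that for large $N$, for $|w|\leq R+1$ and for unit vectors $f,g\in\PP_m$,
\begin{gather}
-e^{-4cN}\leq\theta\leq1+e^{-4cN},\qquad\Big|\langle\Pi_wf,g\rangle-\frac{\theta(w)}{K(w)}f(w)\overline{g(w)}\Big|\leq e^{-4cN},\label{rankone}\\
|N^{-1}\nabla\theta-\theta\,\nabla(u_N-Q)|\leq e^{-4cN}.\label{ode}
\end{gather}
\end{lemma}
\begin{proof}
Let $e\in\PP_{m+d}$ be a unit vector orthogonal to the polynomials in $\PP_{m+d}$ that vanish at $w$. Then $|e(w)|^2\geq K(w)$. A unit vector $f\in\PP_{m+d}$ has the orthogonal decomposition
\[
f=\frac{f(w)}{e(w)}\,e+(z-w)h ,
\]
and $\|h\|\leq\sqrt N$ by \eqref{hypo}. By \eqref{Piprops} the vector $\Pi_w(z-w)h$ is exponentially small. So for unit vectors $f,g\in\PP_{m+d}$,
\begin{equation}\label{rho}
\langle\Pi_wf,g\rangle\approx\langle\Pi_wf,\Pi_wg\rangle\approx\rho\,f(w)\overline{g(w)},\qquad\rho=\frac{\|\Pi_we\|^2}{|e(w)|^2}\geq0 .
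\end{equation}
In particular $\theta\approx\rho K\leq\|\Pi_we\|^2$. Also $\|\Pi_we\|^2\approx\langle\Pi_we,e\rangle\leq\|\Pi_we\|$. This proves \eqref{rankone}.

For $k\leq m$, the first and third relations in \eqref{Piprops} give
\[
N^{-1}\partial_w\langle\Pi_wq_k,q_k\rangle\approx\langle\Pi_w(a-\bar w)q_k,q_k\rangle-\langle q_k,\Pi_w(Z-w)q_k\rangle\approx\langle\Pi_w(a-\bar w)q_k,q_k\rangle .
\]
Apply \eqref{rho} and sum over $k$. Since $\partial Q=\bar w-V'(w)$, we get
\[
N^{-1}\partial\theta\approx\rho\,\big((V'(w)-\bar w)K+N^{-1}\partial K\big)=\rho K\,\partial(u_N-Q).
\]
As $\partial(u_N-Q)$ is bounded, we may replace $\rho K$ by $\theta$. This proves \eqref{ode}.
\end{proof}

On the disk $|w|\leq R+1$, put $v_N=N^{-1}\log\max(\theta,e^{-2cN})$. By \eqref{ode},
\begin{equation}\label{const}
|\nabla(v_N-u_N+Q)|\leq e^{-2cN}\qquad\text{where }\theta>e^{-2cN}.
\end{equation}
So the $v_N$ are uniformly Lipschitz as well. We pass to a subsequence along which $u_N\to u$ locally uniformly and $v_N\to v$ uniformly. Then $-2c\leq v\leq0$, and $v=-2c$ on the boundary circle by \eqref{resolution}.

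Choose a smoothly bounded compact set $D\subset\{v>-2c\}$ whose interior contains $\{v\geq-c\}$. For large $N$, \eqref{const} holds on $D$. Hence on each component $D_j$ there is a constant $\kappa_j>0$ with
\begin{equation}\label{weight}
\frac N\pi\,\frac\theta K=\kappa_je^{-NQ}\big(1+O(Ne^{-2cN})\big).
\end{equation}
Taking logarithms, we see that $N^{-1}\log\kappa_j$ has a limit $\ell_j'$, and that
\begin{equation}\label{vformula}
v=u-Q+\ell_j'\qquad\text{on }D_j .
\end{equation}
In the rest of the disk we have $|\theta|\leq e^{-cN/2}$ for large $N$. Now \eqref{resolution}, \eqref{rankone} and \eqref{weight} give, for unit vectors $f,g\in\PP_m$,
\[
\langle f,g\rangle=\frac N\pi\int_\C\langle\Pi_wf,g\rangle\ud A(w)\approx\frac N\pi\int_D\frac\theta K\,f\overline g\ud A\approx(f,g)_{D,\kappa}.
\]
This proves \eqref{agree}.

\subsection{Identification of the droplet}

Let $S_0=\{v=0\}$, a compact subset of the interior of $D$. By \eqref{resolution}, $\frac1\pi\int\theta\ud A=(m+1)/N\to t$. We have $\theta\leq1+o(1)$, and $\theta\to0$ off $S_0$. Dominated convergence gives
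\begin{equation}\label{areaineq}
\area(S_0)\geq\pi t .
\end{equation}

The measure $\frac1{4\pi}\Delta u_N$ has mass $m/N$, so the positive measure $\frac1{4\pi}\Delta u$ has mass at most $t$. We use the following result \cite[Theorem 1.1]{APR}: if the Laplacian of a function is a locally finite measure, then its absolutely continuous part vanishes almost everywhere on each level set of the function. Applied to \eqref{vformula}, it shows that $\Delta u\geq4\cdot1_{S_0}\ud A$. Comparing masses with \eqref{areaineq}, we conclude that
\[
\area(S_0)=\pi t,\qquad\Delta u=4\cdot1_{S_0}\ud A .
\]

Let $S$ be the support of this measure. It differs from $S_0$ by a null set. Since $u_N-(m/N)\log|w|^2$ is subharmonic and bounded in $|w|>1$, we have $u\leq t\log|w|^2+O(1)$ there. So $u-u_S$ is harmonic on $\C$ and bounded above, and it equals a constant $c'$. With $\ell_j=\ell_j'+c'$, equation \eqref{vformula} reads $U_S-\ell_j=-v$ on $D_j$. Thus $S$ is a stable droplet with cut-off $D$, and the weights $\kappa_j$ are adapted. Equality in \eqref{areaineq} forces $\theta\to1_S$ in $L^1(D)$, which by \eqref{weight} is \eqref{density}. This completes the proof of Theorem \ref{thm:rigid}.

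\section{Proof of Theorem \ref{thm:mono}}\label{sec:mono}

\subsection{Critical points outside the droplet}

\begin{lemma}\label{lem:saddle}
Let $0<t<t_{\crit}$. Every critical point of $U=U_{\Omega(t)}$ outside $\Omega(t)$ satisfies $z^{d+1}>0$ and is a nondegenerate saddle.
\end{lemma}
\begin{proof}
Write $z=\psi(w)$, with $w=e^{x+\ir\vartheta}$ and $x>0$. By \eqref{schwarz}, the point is critical if and only if $\sinh x=\nu e^{\ir(d+1)\vartheta}\sinh dx$. Then $w^{d+1}>0$, hence $z^{d+1}>0$, and
\[
|\xi'(z)|=\frac{|d\nu e^{dx}-e^{-x}|}{e^x-d\nu e^{-dx}} .
\]
This exceeds $1$, because $d\nu\cosh dx-\cosh x=(d\coth dx-\coth x)\sinh x>0$. The Hessian of $U$ has eigenvalues $2(1\pm|\xi'|)$.
\end{proof}

So $U$ has no local minimum outside $\Omega(t)$, and $U>\ell$ on $D\setminus\Omega(t)$ for every cut-off $D$. By Lemma \ref{lem:BW}, only an arbitrarily small neighborhood of $\Omega(t)$ contributes to $(\cdot,\cdot)_{D,\kappa}$, up to exponentially small errors. Hence all cut-off products for $\Omega(t)$ agree on $\PP_{Nt}$, up to scalar factors.

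\subsection{Proof of parts (a) and (c)}

Let $S$ be a stable droplet of area $\pi t$ with cut-off $D'$, and let $0<s<t$. The function $h=u_S-u_{\Omega(s)}$ is continuous, superharmonic off $S$, and tends to $+\infty$ at infinity. So its minimum over $\C$ is attained on $S$. On $D'$ we have
\[
U_{\Omega(s)}-\ell=(U_S-\ell)+h .
\]
It follows that the set $\mathcal M$ where the left-hand side is minimal over $D'$ lies in $\{U_S=\ell\}$, which is in the interior of $D'$. By Lemma \ref{lem:saddle}, $\mathcal M\subset\Omega(s)$.

Since $U_{\Omega(s)}$ is constant on $\Omega(s)$, the set $\mathcal M$ is both open and closed in $\Omega(s)$. So $\mathcal M=\Omega(s)$, and $U_S$ is constant there. As $\Delta U_S=4$ off $S$, this forces $\Omega(s)\subset S$. Letting $s\uparrow t$ and comparing areas gives $S=\Omega(t)$, which is (a).

For (c), Theorem \ref{thm:rigid} and part (a) show that every subsequence has a further subsequence along which the claim holds with some exponential rate. Hence the claim holds with an exponential rate along the whole sequence.

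\subsection{Proof of part (b)}

We may assume that $\partial D=\psi(\{|w|=1+\delta\})$ with $\delta$ small. We determine the off-diagonal integers $m_{j,k}$ in \eqref{homology}.

Let $\mathcal S_k$ be the closed sector between $L_{k-1}$ and $L_k$, and let $p_k$ be the point of $L_k$ with modulus $R$. Define two paths from $(p_{k-1},p_{k-1})$ to $(p_k,p_k)$ in $\mathcal S_k\times\mathcal S_k$. The path $\gamma_k$ lies on the diagonal. It runs inwards along $L_{k-1}$ to $\partial D$, follows $\partial D$ to $L_k$, and runs outwards along $L_k$. The second path is
\[
\gamma_k'=\Gamma_k^R\times\{p_{k-1}\}+\{p_k\}\times\Gamma_k^R\subset\Lambda_R .
\]
By Lemma \ref{lem:saddle} and symmetry, $U$ is increasing along each $L_k$ outside $\Omega(t)$. So both paths lie in $X_\ell$. As chains,
\begin{equation}\label{chains}
\sum_k\gamma_k=\partial\widehat D,\qquad\sum_k\gamma_k'=\sum_k\partial(L_k^R\times\Gamma_k^R).
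\end{equation}

The rays $\Imag z^{d+1}=0$ cut the plane into $2d+2$ chambers. The dihedral symmetry group of $U$ permutes them simply transitively. Two of them make up $\mathcal S_k$. Use the group to map both chambers adjacent to $L_k$ onto the chamber of $\mathcal S_k$ adjacent to $L_k$, and to map all others onto the second chamber of $\mathcal S_k$. The resulting folding map $\C\to\mathcal S_k$ is continuous, is the identity on $\mathcal S_k$, preserves $U$, and does not increase distances. Applied to both coordinates, it therefore does not decrease $F$. It also maps $\Lambda_R$ onto the circle $\partial(\Gamma_k^R\times\Gamma_k^R)$.

Apply Proposition \ref{prop:morse} to the cycle $\gamma_k-\gamma_k'$, and fold the resulting homology. This shows that $\gamma_k-\gamma_k'$ is homologous in $X_\ell$ to an integer multiple of $\partial(\Gamma_k^R\times\Gamma_k^R)$. These multiples only affect the diagonal entries $m_{k,k}$, which cancel in \eqref{antisym}.

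Since $L_k=L_{-1}+\Gamma_0+\dots+\Gamma_k$ and $\sum_k\Gamma_k=0$, we have $\sum_kL_k\times\Gamma_k=\sum_{j\leq k}\Gamma_j\times\Gamma_k$. By \eqref{chains} and \eqref{antisym} we may take $C_{j,k}=\frac\ir4\sgn(k-j)$. The second term in \eqref{explicitC} does not change the form, again because $\sum_k\Gamma_k=0$, and it makes the matrix circulant.

\subsection{Proof of part (d)}

By (b), the form is positive definite on $\PP_{NT}$ for any $T\in(t,t_{\crit})$ and large $N$. Since $C$ is circulant, the form is invariant under $z\mapsto\omega z$, and so $P_k(\omega z)=\omega^kP_k(z)$. With $\langle zP_k,P_j\rangle=\langle P_k,aP_j\rangle$ this gives $P_k=z^k$ for $k\leq d$, and
\[
zP_k=P_{k+1}+t_{d+1}\frac{h_k}{h_{k-d}}\,P_{k-d},\qquad d\leq k<m=\lfloor Nt\rfloor .
\]
Polynomials generated by such a recurrence with positive coefficients have all their zeros on the star $z^{d+1}\geq0$, see \cite{BR}.

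The zeros $\alpha_i$ of $P_m$ are the eigenvalues of the compression of $z$ to $\PP_{m-1}$, so they are bounded by Lemma \ref{lem:bound}. For each fixed $j\geq0$, Theorem \ref{thm:rigid} and part (a) give
\[
\frac1N\sum_i\alpha_i^j=\frac1N\sum_{k<m-j}\langle z^jq_k,q_k\rangle+O(N^{-1})\longrightarrow\frac1\pi\int_{\Omega(t)}z^j\ud A=t\int z^j\ud\mu_1^* .
\]
A rotation invariant measure on a bounded part of the star is determined by these moments, because its image under $z^{d+1}$ lives on a real interval. This proves (d).

\section{Proof of Theorem \ref{thm:PI}}\label{sec:PI}

\subsection{A differential inequality}

\begin{lemma}\label{lem:sub}
Let $y\in L^2_{\mathrm{loc}}(-\infty,X)$ be real, and suppose that $y''\geq6y^2+x$ in the sense of distributions. Then $\int_{x-1}^xy^2=O(|x|)$ as $x\to-\infty$, and $X\leq x_*<\infty$.
\end{lemma}
\begin{proof}
Let $\chi$ be a smooth bump function supported in $(-\infty,X)$. Test the inequality with $\chi^4$ and use $|(\chi^4)''|\leq\mathrm{const}\cdot\chi^2$. This gives
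\begin{equation}\label{test}
5\int\chi^4y^2\ud x+\int\chi^4x\ud x\leq C_\chi ,
\end{equation}
where $C_\chi$ is unchanged when $\chi$ is translated. The growth estimate follows. So does an absolute upper bound for $X$, and hence $x_*<\infty$.

Let $X'<X$. By Jensen's inequality, convolution with an even mollifier preserves the inequality, so we may assume that $y$ is smooth on $(-\infty,X']$. On $[-L,X']$ it is a lower solution of Painlev\'e~I, and a large constant is an upper solution. The method of lower and upper solutions gives a solution $y_L$ on this interval. By \eqref{test}, $y_L$ is bounded in $L^2_{\mathrm{loc}}$ as $L\to\infty$. By the equation it is then bounded in $W^{2,1}_{\mathrm{loc}}$, and so in $C^1_{\mathrm{loc}}$. A subsequence converges to a solution on $(-\infty,X')$. Thus $X'\leq x_*$.
\end{proof}

Taking $y=0$ and $X=0$ shows that $x_*\geq0$.

\subsection{The upper bound}

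Let $X$ be real. Suppose that, along a sequence $N\to\infty$, there are admissible forms that are positive definite on $\PP_n$ with $n=\lfloor n_c+X\beta\rfloor$. We show that $X\leq x_*$.

Put $r_k=h_k/h_{k-1}$. Keeping only the terms $i=j+d$ in \eqref{flux}, we get
\begin{equation}\label{stringineq}
r_k\geq\frac kN+t_{d+1}^2\sum_{j=k-d}^{k-1}r_{j+1}\cdots r_{j+d},\qquad d\leq k\leq n-d+1 .
\end{equation}
Write $r_k=\varrho e^{-s_k}$ and $\lambda_k=\log(k/n_c)$. After division by $r_k$ the inequality becomes
\begin{equation}\label{normalized}
1\geq\frac{d-1}{d}\,e^{s_k+\lambda_k}+\frac1{d^2}\sum_{j=k-d}^{k-1}\exp\big(s_k-s_{j+1}-\dots-s_{j+d}\big).
\end{equation}
The first term bounds $s_k$ from above, and then the second bounds it from below. So $s_k=O(1)$ for $n_c/2+d\leq k\leq n-2d$. Define
\[
\bar s_k=\sum_{0<|i|<d}\frac{d-|i|}{d(d-1)}\,s_{k+i},\qquad\mathcal E(s)=e^s-1-s .
\]
By Jensen's inequality, the sum in \eqref{normalized} is at least $d\,e^{-(d-1)\bar s_k}$. Therefore
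\begin{equation}\label{convex}
\bar s_k-s_k\geq\lambda_k+\mathcal E(s_k+\lambda_k)+\frac1{d-1}\,\mathcal E\big(-(d-1)\bar s_k\big).
\end{equation}

For $k=\lfloor n_c+\beta x\rfloor$ put $y_N(x)=\beta^2s_k/(d+1)$ and $\bar y_N(x)=\beta^2\bar s_k/(d+1)$. Multiply \eqref{convex} by $n_c/\beta=12\beta^4/(d(d+1)^2)$. The left-hand side becomes $\mathcal L_Ny_N$, where
\[
\mathcal L_N\varphi(x)=\frac{12\beta^2}{d(d+1)}\sum_{0<|i|<d}\frac{d-|i|}{d(d-1)}\big(\varphi(x+i/\beta)-\varphi(x)\big).
\]
This operator is symmetric, and $\mathcal L_N\varphi\to\varphi''$ for smooth $\varphi$. On the right-hand side, $(n_c/\beta)\lambda_k\to x$.

On bounded sets $\mathcal E(s)\geq cs^2$ with $c>0$. So $\mathcal L_Ny_N\geq c'y_N^2-O(1)$ on compact subsets of $(-\infty,X)$, with $c'>0$. Test this with $\chi^4$, using $\mathcal L_N\chi^4=O(\chi^2+\beta^{-2})$ and $y_N=O(\beta^2)$. It follows that $y_N$ is bounded in $L^2_{\mathrm{loc}}(-\infty,X)$. Along a subsequence, $y_N$ and $\bar y_N$ have the same weak limit $y$.

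Let $\varphi$ be smooth and put $\sigma=(d+1)\beta^{-2}\varphi$. Bound the two convex terms in \eqref{convex} from below by their tangent lines at $\sigma$ and at $-(d-1)\sigma$. In the limit we obtain
\[
y''\geq x+\Big(\frac{12}d+\frac{12(d-1)}d\Big)\Big(\varphi y-\frac{\varphi^2}2\Big)=x+12\varphi y-6\varphi^2 .
\]
Letting $\varphi\to y$ in $L^2_{\mathrm{loc}}$ gives $y''\geq6y^2+x$. By Lemma \ref{lem:sub}, $X\leq x_*$.

\subsection{The lower bound for monomials}

Let $X<x_*$ and $n=\lfloor n_c+X\beta\rfloor$. For large $N$ we construct an admissible form that is positive definite on $\PP_n$.

For small $\epsilon>0$ there is a real solution of Painlev\'e~I on $(-\infty,X+3\epsilon)$. Mollify it and translate it to the left by $\epsilon$. This gives a smooth $y_1$ on $(-\infty,X+\epsilon)$ with $y_1''\geq6y_1^2+x+\epsilon$. By Lemma \ref{lem:sub}, $|y_1|+|y_1'|=O(|x|^{1/2})$ as $x\to-\infty$.

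Let $0\leq\chi\leq1$ be smooth, with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. Put $y(x)=\chi(x/L)y_1(x)$. The terms in $y''$ that involve derivatives of $\chi$ are $O(L^{-1/2})$, and $x+\epsilon<0$ where $\chi(x/L)\neq1$. So for large $L$,
\[
y''\geq6y^2+x+\epsilon/2\ \text{ on }(-\infty,X+\epsilon),\qquad y=0\ \text{ on }(-\infty,-2L].
\]

Put $x_k=(k-n_c)/\beta$, $s_k=(d+1)\beta^{-2}y(x_k)$ and $\widehat r_k=\varrho e^{-s_k}$. We claim that \eqref{normalized} holds for $1\leq k\leq n$ if $N$ is large. If $x_k\leq-3L$, this is clear, since the $s_i$ involved vanish and $\lambda_k<0$. Otherwise, Taylor expansion shows that the right-hand side of \eqref{normalized} equals
\[
1+\frac{d-1}d\,\frac\beta{n_c}\big(6y(x_k)^2+x_k-y''(x_k)+o(1)\big)<1,
\]
uniformly in $k$.

Consider the map on $[0,\infty)^n$ given by the right-hand side of \eqref{stringineq}, with $r_i=0$ for $i\notin[1,n]$. It is monotone, and by the claim it sends $\widehat r$ below $\widehat r$. Its iterates starting from $0$ therefore increase to a positive solution of the string equation
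\begin{equation}\label{string}
r_k=\frac kN+t_{d+1}^2\sum_{j=k-d}^{k-1}r_{j+1}\cdots r_{j+d},\qquad1\leq k\leq n .
\end{equation}

Take the admissible form with $\langle z^j,z^k\rangle=\delta_{j,k}\,r_1\cdots r_j$ for $j,k<d$. Rotating it by $\omega$ gives an admissible form with the same initial moments, so it is rotation invariant. Hence $A_{i,j}=0$ for $j<i<j+d$ in Lemma \ref{lem:flux}.

Suppose that $h_i=r_1\cdots r_i$ for all $i<m$, where $d\leq m\leq n$. For $k=m-d+1$, equation \eqref{flux} reads
\[
r_k=\frac kN+t_{d+1}^2\sum_{j=\max(0,k-d)}^{k-1}\frac{h_{j+d}}{h_j}.
\]
Only the last term involves $h_m$. Comparison with \eqref{string} gives $h_m=r_1\cdots r_m>0$. By induction the form is positive definite on $\PP_n$. This completes the proof of Theorem \ref{thm:PI}.

\end{document}
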